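\documentclass[letterpaper,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Leggett-Garg-type inequalities for classical models with hidden memory and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a three-time inequality of the Leggett-Garg type (LGtI) that is obeyed by every classical model with $N$ hidden states and time-independent rates. It involves only raw detection probabilities, requires neither a test of Markovianity nor fair sampling, and yields a rigorous test on finite samples. A single qubit violates it for every $N$, at any nonzero visibility and efficiency. The inequality is optimal up to a constant factor: the number of classical states needed to reproduce a coherent oscillation of frequency $\omega$ for a time $T$ with precision $\epsilon$ is of order $\omega T/\sqrt{\epsilon}$, and three delays suffice to certify this number.
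\end{abstract}

\maketitle

A standard way to display quantum coherence is to prepare a superposition, wait, and record an oscillating detection probability. Inequalities of the Leggett-Garg type (LGtI) turn such a record into a test of classical theories. They replace the noninvasive measurements of Leggett and Garg \cite{lg} by the assumption of {\em stationarity} \cite{hms,eln}, so that each run contains only one measurement. A typical example is
\begin{equation}
K(2t)-2K(t)\geq-1,
\label{old}
\end{equation}
where $K(t)$ is the correlation between the prepared and the measured value of a dichotomic observable. Zhou, Huelga, Li and Guo \cite{zhou} violated this inequality with an excitation shared by two crystals. They also checked time-translational invariance and the monotonic decay of the trace distance. Their data were postselected on photon detection.

The theories refuted in this way are, in effect, Markov processes on the two values of the observable. Models with memory or a hidden phase survive \cite{knee,montina}, and the auxiliary checks need not reveal them. Consider a phase $\phi$ that hops forward at a constant rate on a ring of $n$ equally spaced sites, with $n$ even. Let the two preparations be $\phi=0,\pi$, and let an analyzer at angle $\varphi_1$ return $\pm1$ with mean $\cos(\phi-\varphi_1)$. Then
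\begin{equation}
K(t)=e^{-\gamma t}\cos\omega t,\qquad \gamma=\omega\tan(\pi/n).
\label{ring}
\end{equation}
The model is time-translationally invariant, and its reconstructed trace distance $e^{-\gamma t}$ is monotonic. Yet the left side of Eq.~(\ref{old}) equals $-1-(\omega^2-\gamma^2)t^2+O(t^3)$, so six classical states already give a violation. One should therefore ask how many classical states an observed oscillation rules out.

Memory costs have been studied for sequences of operations or measurements \cite{galvao,brierley,budroni}. For free evolution followed by one measurement, rank witnesses \cite{wolf,bialecki} certify at most four classical states from a qubit signal. Larger numbers follow from the spectrum \cite{wolf}: an exact mode $e^{-\gamma t}\cos\omega t$ requires $N\geq\pi\omega/\gamma$ states \cite{dd}. This approach has recently been extended to several modes \cite{baumann} and to randomized benchmarking \cite{kam}, and a related bound holds for stationary power spectra \cite{jia}. However, a fitted mode need not be an eigenvalue of every model that agrees with the data. Kam {\em et al.} \cite{kam} list worst-case, finite-sample exclusion of approximate classical models as an open problem. The closest mathematical result known to us is the steepest-increase theorem for phase-type distributions \cite{yao}. It limits how fast a probability can grow, and so gives no information once loss makes the count rate decrease.

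Here we derive an LGtI that provides such an exclusion for every $N$ and arbitrary loss. We then construct a classical model which shows that no test on the same oscillation can certify more states, up to a constant factor. Complete proofs are given in the Supplementary Material.

An {\em $N$-state classical model} assigns to a given detector the click probability
\begin{equation}
Q(t)=p\,e^{tL}g
\label{model}
\end{equation}
after a delay $t$. The row vector $p$ is the prepared distribution over at most $N$ states. The entry $L_{ij}\geq0$, $i\neq j$, is the rate of the jump $i\to j$. Rows of $L$ may have negative sums, which describes state-dependent loss. The entry $g_i\in[0,1]$ is the click probability in state $i$. Stationarity means that $p$, $L$ and $g$ depend neither on time nor on the chosen delay. The states include any memory in the environment, so the observed process can be non-Markovian. The rates are unrestricted, and the measurement may destroy the system.

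Our first result is the following. {\em For $0<\tau<t$, every $N$-state classical model, and every mixture of such models, satisfies}
\begin{equation}
Q(t-\tau)\,Q(t+\tau)\geq\Big(1-\frac{\tau^2}{t^2}\Big)^{c_N}Q(t)^2,
\label{main}
\end{equation}
{\em where} $c_N=\pi^2(N-1)^2/4$. Because mixtures are included, unlimited static disorder is allowed at no cost in $N$. The growth of $c_N$ as $N^2$ cannot be improved. If the ratio $R=Q(t)^2/[Q(t-\tau)Q(t+\tau)]$ exceeds one, Eq.~(\ref{main}) and $-\ln(1-x)\leq x/(1-x)$ give
\begin{equation}
N\geq1+\frac{2}{\pi}\sqrt{\Big(\frac{t^2}{\tau^2}-1\Big)\ln R}\,.
\label{witness}
\end{equation}

The proof follows the hidden trajectory conditioned on a click. At an intermediate time, the hidden state carries information on the time elapsed since preparation and on the time left until detection. A sharp downward bend of $\ln Q$ requires both kinds of information. Random jumps reduce the first and increase the second, and with few states they must do so quickly. A sharp bend therefore cannot occur at a late time.

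We now turn to the quantum prediction. In the setting of Ref.~\cite{zhou}, an excitation oscillates between two orthogonal states $|D\rangle$ and $|A\rangle$ at frequency $\omega=2\pi\delta$, where $\delta$ is the detuning between the crystals. Starting from $|D\rangle$, the two click probabilities are
\begin{equation}
Q_\pm(t)=\tfrac12\eta(t)\,[1\pm V(t)\cos\omega t],
\label{qubit}
\end{equation}
with efficiency $\eta$ and visibility $V$. A constant or exponential efficiency cancels in $R$, and any other log-concave efficiency, such as a Gaussian, can only increase $R$. Choose $Q_+$, $\omega t=2\pi m$ with $m$ a positive integer, and $\omega\tau=\pi/2$. Then $R\geq[1+V(t)]^2$, and
\begin{equation}
N\geq1+\frac{2}{\pi}\sqrt{2(16m^2-1)\ln[1+V(t)]}\,.
\label{periods}
\end{equation}
For any fixed $V>0$, every $N$ is excluded after sufficiently many periods. For $V=e^{-\gamma t}$ with $\gamma\ll\omega$, the choice $t\simeq2/\gamma$ certifies about $0.4\,\omega/\gamma$ states. This is within a factor of eight of the ring that reproduces the whole curve exactly.

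High visibility favors closely spaced delays near a dark fringe. As an illustration, take $\delta=5$ MHz, as in Ref.~\cite{zhou}, and assume $V=0.98$. At 400, 420 and 440 ns, $2Q_-/\eta$ equals $0.020$, $0.207$ and $0.697$. Thus $R\simeq3.08$, and Eq.~(\ref{witness}) gives $N\geq16$.

Equation~(\ref{main}) can be tested without fitting. Put $\rho=(1-\tau^2/t^2)^{c_N/2}$, and fix $\lambda>0$ and $0<\beta<1$ in advance. In each run, choose the delay $t-\tau$, $t$ or $t+\tau$ at random with odds $\lambda:2\rho:\lambda^{-1}$. Let $n_c$ count the clicks at the central delay and $n_o$ those at the outer two. Under any $N$-state model, the probability that
\begin{equation}
Z=(1+\beta)^{n_c}(1-\beta)^{n_o}
\label{test}
\end{equation}
ever reaches $1/\alpha$ is at most $\alpha$. This remains true if the model changes from run to run in response to earlier results. In the illustration above, about $10^3$ clicks exclude $N\leq10$ at $\alpha=10^{-6}$.

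The test also covers models that advance in identical discrete steps, with click probability $pW^kg$ after $k$ steps. If $k$ is drawn from a Poisson distribution of mean $t$, this becomes Eq.~(\ref{model}) with $L=W-1$. A qubit rotated by a small angle $\theta$ per step then has $\omega/\gamma=\cot(\theta/2)$, and about $0.8/\theta$ states are certified.

Our second result determines the classical cost of the oscillation. Fix $\eta(t)=\eta_0e^{-\Gamma t}$, with $0<\eta_0\leq1$ and $\Gamma\geq0$. Let $N_{\min}$ be the smallest number of states in a model with two exclusive outcomes such that
\begin{equation}
\big|2Q_\pm(t)/\eta(t)-(1\pm\cos\omega t)\big|\leq\epsilon
\label{approx}
\end{equation}
for $0\leq t\leq T$. {\em For all $\omega T\geq2\pi$ and $0<\epsilon\leq1/28$,}
\begin{equation}
\frac{1}{24}\,\frac{\omega T}{\sqrt\epsilon}\leq N_{\min}\leq C\,\frac{\omega T}{\sqrt\epsilon},
\label{cost}
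\end{equation}
{\em where $C$ is a universal constant.} The lower bound uses Eq.~(\ref{main}) at three delays. The upper bound holds even if a single rate matrix must reproduce $\cos(\omega t+\varphi_0-\varphi_1)$ for all preparation phases $\varphi_0$ and analyzer angles $\varphi_1$.

The upper bound is not reached by the ring of Eq.~(\ref{ring}), which needs about $\pi\omega T/\epsilon$ sites although it has the best possible ratio $\omega/\gamma$. Its weakness is that phase diffusion rounds off the extrema of the cosine. We instead write the cosine as a convex combination of flat-topped waves at frequencies $\omega,3\omega,9\omega,\dots$, and generate each wave on its own ring. A flat top tolerates much more diffusion, and the fast rings have small weights.

This construction shows why a worst-case test is needed. Adding a jump at rate $\gamma$ into a state with unbiased output reproduces $e^{-\gamma t}\cos\omega t$ with the same precision. For $\gamma T=\epsilon^{3/4}$ and small $\epsilon$, the damping is well resolved, and a single-mode fit would report $\pi\omega T\epsilon^{-3/4}$ states. A model with $O(\omega T\epsilon^{-1/2})$ states fits the same data. Spectral bounds, which are correct for exact curves, can thus overstate the cost at finite precision by an arbitrarily large factor.

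Our results are theoretical, and we have not reanalyzed the data of Ref.~\cite{zhou}. The constants in Eqs.~(\ref{main}) and (\ref{cost}) are not optimized. Stationarity of the hidden dynamics remains an assumption, so any clock that drives the system must be counted in $N$. Some such assumption is unavoidable, since two states with time-dependent rates can follow any smooth curve with values in $(0,1)$. In an atomic frequency comb the delay is programmed before absorption, and on-demand readout would better justify its independence from the model. Finally, a violation does not exclude classical systems with unlimited states, such as a wave with a continuous phase. By Eq.~(\ref{cost}), no finite-precision record of this oscillation does.

In summary, three raw count rates test all stationary classical models of a given size, including those with hidden memory and biased loss. A violation certifies that no rate equation on $N$ levels underlies the evolution. The number of states excluded grows as $\omega T/\sqrt\epsilon$, and an explicit classical model shows that this growth is the best possible.

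\section*{Supplementary Material}

\textbf{Proof of the inequality.}
We first show that for a single model either $Q\equiv0$, or $Q>0$ and
\begin{equation}
(\ln Q)''(t)\geq-c_N/t^2\qquad(t>0).
\label{curv}
\end{equation}
Delete all states that lie on no path from the support of $p$ to the support of $g$, leaving the other entries of $L$ unchanged. This does not alter $Q$, and $c_N$ increases with $N$. If no state remains, $Q\equiv0$. Otherwise fix $t$. The vectors
\[
a(s)=p\,e^{sL},\qquad b(s)=e^{(t-s)L}g
\]
are then strictly positive for $0<s<t$, and $ab=Q(t)\equiv Q$. Define
\begin{align*}
P_i&=a_ib_i/Q,& J_{ij}&=a_iL_{ij}b_j/Q\quad(i\neq j),\\
u_i&=(aL)_i/a_i,& v_i&=(Lb)_i/b_i .
\end{align*}
Here $P$ is the distribution at time $s$ conditioned on a click, and $J_{ij}\geq0$ is the corresponding flux. Brackets denote averages over $P$, and dots denote derivatives in $s$.

We have $\langle u\rangle=\langle v\rangle=Q'/Q$ and $\langle uv\rangle=Q''/Q$. Hence
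\[
\kappa\equiv-(\ln Q)''(t)=-\mathrm{Cov}(u,v)
\]
for every $s$. We may assume $\kappa>0$, which implies $N\geq2$. Put
\begin{align*}
X&=\langle u(u-v)\rangle=\mathrm{Var}\,u+\kappa>0,\\
Y&=\langle v(v-u)\rangle=\mathrm{Var}\,v+\kappa>0.
\end{align*}
Then $X+Y=\langle(u-v)^2\rangle$. The Cauchy-Schwarz inequality gives $(X-\kappa)(Y-\kappa)\geq\kappa^2$, that is,
\begin{equation}
XY\geq\kappa(X+Y).
\label{cs}
\end{equation}

From $\dot a=aL$ and $\dot b=-Lb$ we obtain
\begin{align*}
\dot P_i&=P_i(u_i-v_i)=\sum_{j\neq i}(J_{ji}-J_{ij}),\\
P_j\dot u_j&=\sum_{i\neq j}J_{ij}(u_i-u_j),\\
P_i\dot v_i&=\sum_{j\neq i}J_{ij}(v_i-v_j).
\end{align*}
The diagonal of $L$, which contains the loss, has canceled. Write $\mathcal E(f)=\sum_{i\neq j}J_{ij}(f_i-f_j)^2$. Since $\langle uv\rangle$ does not depend on $s$,
\begin{align*}
\dot X&=\sum_{i\neq j}J_{ij}[u_j^2-u_i^2+2u_j(u_i-u_j)]=-\mathcal E(u),\\
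\dot Y&=\sum_{i\neq j}J_{ij}[v_j^2-v_i^2+2v_i(v_i-v_j)]=\mathcal E(v).
\end{align*}
These are conditioned versions of the known decay of the Fisher information about time \cite{ito}.

The number of states enters through the following estimate, which is in the spirit of the Aldous-Shepp bound on the variance of hitting times \cite{aldous}. For every real vector $f$,
\begin{equation}
\Big(\sum_i\dot P_if_i\Big)^2\leq\frac{N-1}{2}\sqrt{X+Y}\;\mathcal E(f).
\label{cut}
\end{equation}
To prove it, fix $s$ and label the states so that $f_1\geq\dots\geq f_N$. For $1\leq k<N$, let $d_k=f_k-f_{k+1}$ and $F_k=\sum_{i\leq k}\dot P_i$. Because $\sum_i\dot P_i=0$, we have $\sum_i\dot P_if_i=\sum_kF_kd_k$ and
\[
|F_k|\leq\tfrac12\sum_i|\dot P_i|=\tfrac12\langle|u-v|\rangle\leq\tfrac12\sqrt{X+Y}.
\]
Also, $F_k$ is the net flux across a cut, so $|F_k|\leq\sum_{i\leq k<j}(J_{ij}+J_{ji})$. As all $d_k\geq0$,
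\[
\sum_k|F_k|d_k^2\leq\sum_{i<j}(J_{ij}+J_{ji})\sum_{k=i}^{j-1}d_k^2\leq\mathcal E(f).
\]
Equation~(\ref{cut}) now follows from $(\sum_kF_kd_k)^2\leq(\sum_k|F_k|)(\sum_k|F_k|d_k^2)$.

The sum $\sum_i\dot P_if_i$ equals $X$ for $f=u$ and $-Y$ for $f=v$. Therefore
\begin{align*}
-\dot X/X&\geq\frac{2X}{(N-1)\sqrt{X+Y}},\\
\dot Y/Y&\geq\frac{2Y}{(N-1)\sqrt{X+Y}}.
\end{align*}
By these bounds and Eq.~(\ref{cs}), the angle $\vartheta=\arctan\sqrt{Y/X}$ obeys
\begin{align*}
\dot\vartheta&=\frac{\sqrt{XY}}{2(X+Y)}\Big(\frac{\dot Y}{Y}-\frac{\dot X}{X}\Big)\\
&\geq\frac{1}{N-1}\sqrt{\frac{XY}{X+Y}}\geq\frac{\sqrt\kappa}{N-1}.
\end{align*}
But $\vartheta$ stays in $(0,\pi/2)$ for $0<s<t$. Hence $t\sqrt\kappa\leq\pi(N-1)/2$, which is Eq.~(\ref{curv}).

Equation~(\ref{curv}) states that $\ln Q-c_N\ln t$ is convex. Its midpoint inequality is Eq.~(\ref{main}), or equivalently
\begin{equation}
\rho\,Q(t)\leq\sqrt{Q(t-\tau)Q(t+\tau)}.
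\label{root}
\end{equation}
Averaging this over models and applying the Cauchy-Schwarz inequality to the right side proves it for mixtures.

\textbf{Size of the exponent.}
Take a ring of $N$ sites started at $\phi=0$, with hopping rate $\nu$. The mean of $e^{i\phi}$ is $\exp[\nu t(e^{2\pi i/N}-1)]$. Hence $2Q=1+e^{-\gamma t}\cos(\omega t-\varphi_1)$, with $\omega=\nu\sin(2\pi/N)$ and $\gamma=\omega\tan(\pi/N)$. Choose $\varphi_1=2\omega/\gamma$. At $t=2/\gamma$,
\[
-t^2(\ln Q)''\geq-t^2\frac{Q''}{Q}=\frac{4[\cot^2(\pi/N)-1]}{e^2+1}.
\]
As $\tau\to0$, Eq.~(\ref{main}) reduces to Eq.~(\ref{curv}). Any valid exponent is thus at least this large, which is about $0.048N^2$ for large $N$.

\textbf{Finite statistics.}
We use a test supermartingale, as is done for Bell experiments \cite{zhang}. Suppose that, conditioned on all earlier runs, the next run is described by a mixture of $N$-state models that is independent of its delay. This run multiplies $Z$ by a factor with conditional mean
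\[
1+\beta\,\frac{2\rho Q(t)-\lambda Q(t-\tau)-\lambda^{-1}Q(t+\tau)}{\lambda+2\rho+\lambda^{-1}}.
\]
By Eq.~(\ref{root}) and the inequality of arithmetic and geometric means, this is at most one. So $Z$ is a nonnegative supermartingale starting at one, and Ville's inequality gives $\Pr(\sup Z\geq1/\alpha)\leq\alpha$.

Now consider a stable source with $\rho\sqrt R>1$. With $\lambda^2=Q(t+\tau)/Q(t-\tau)$, central and outer clicks occur with odds $\rho\sqrt R:1$. With $\beta=(\rho\sqrt R-1)/(\rho\sqrt R+1)$, the mean increase of $\ln Z$ per click is
\[
\tfrac{1+\beta}{2}\ln(1+\beta)+\tfrac{1-\beta}{2}\ln(1-\beta)\geq\beta^2/2.
\]
For $R=3.08$, $t/\tau=21$ and $N=10$, we find $\rho\simeq0.797$ and $\beta\simeq0.166$. The mean of $\ln Z$ then reaches $\ln10^6$ after about $10^3$ clicks.

\textbf{Lower bound on the number of states.}
Assume Eq.~(\ref{approx}), and set $\omega\tau=2\arcsin\sqrt{7\epsilon}$. Then $1-\cos\omega\tau=14\epsilon$ and $1-\cos2\omega\tau\leq56\epsilon$. Since $\epsilon\leq1/28$,
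\[
\omega\tau\leq(2\pi/3)\sqrt{7\epsilon}\leq\pi/3.
\]
Let $t_0$ be the largest multiple of $\pi/\omega$ with $t_0+2\tau\leq T$. We have $\omega t_0\geq\pi$ and $\omega T<\omega t_0+5\pi/3$, so $t_0\geq3T/8$.

Let $Q$ refer to the outcome that is ideally dark at $t_0$, and put $q=2Q/\eta$. Then
\begin{equation}
q(t_0)\leq\epsilon,\quad q(t_0+\tau)\geq13\epsilon,\quad q(t_0+2\tau)\leq57\epsilon.
\label{three}
\end{equation}
The efficiency cancels in Eq.~(\ref{main}). With $t=t_0+\tau$, that equation gives $(1-\tau^2/t^2)^{-c_N}\geq169/57>e$. Hence $c_N\geq t^2/\tau^2-1\geq t_0^2/\tau^2$, and
\[
N-1\geq\frac{2t_0}{\pi\tau}\geq\frac{9}{8\pi^2\sqrt7}\,\frac{\omega T}{\sqrt\epsilon}>\frac{\omega T}{24\sqrt\epsilon}.
\]

\textbf{Decomposition of the cosine.}
The upper bound is proved in this part and the next two. Throughout, $C$ and the constants in $O(\cdot)$ are universal, and $C$ may change from line to line. Define
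\[
\psi(\theta)=\frac{729\cos\theta-90\cos3\theta+\cos9\theta}{640}.
\]
The map $(Sf)(\theta)=f(3\theta)$ has norm one on bounded functions, and $640\,\psi=(9-S)(81-S)\cos$. Inverting both factors by geometric series gives
\begin{equation}
\cos\theta=\sum_{j\geq0}w_j\,\psi(3^j\theta),
\label{decomp}
\end{equation}
with $w_j=\frac{80}{81}9^{-j}(1-9^{-j-1})$. These weights satisfy $0<w_j\leq9^{-j}$ and $\sum_jw_j=1$.

The triple-angle formula gives
\[
-\psi'(\theta)=\tfrac{243}{160}\sin^3\theta\,\big[1-(1-\tfrac43\sin^2\theta)^3\big].
\]
For $z\geq0$ we have $1-(1-z)^3=z(3-3z+z^2)\geq3z/4$. Thus $-\psi'\geq\sin^5\theta$ on $[0,\pi]$. Moreover, $\psi$ is even, $\psi(0)=1$, and $\psi(\theta+\pi)=-\psi(\theta)$. Let $d$ be the distance from $\theta$ to the nearest multiple of $\pi$. Integrating $\psi'$, and using that it has zeros of order five at these multiples, we obtain
\begin{equation}
|\psi|\leq1-\xi d^6,\quad|\psi''|\leq Cd^4,\quad|\psi^{(4)}|\leq Cd^2,
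\label{flat}
\end{equation}
where $\xi=(2/\pi)^5/6$. The definition of $\psi$ also gives $|\psi^{(2k)}|\leq2\cdot81^k$ for all $k$.

\textbf{A classical model for one wave.}
Let $\Omega T\geq1$, and let $n$ and $\ell$ be positive integers with $\sigma\equiv2\pi\Omega T/n\leq1/41$. We construct a lossless model with $n(\ell+1)$ states. It has a preparation for each $\varphi_0$ and a readout for each $\varphi_1$. For $0\leq t\leq T$, its mean outcome differs from $\psi(\Omega t+\varphi_0-\varphi_1)$ by at most
\begin{equation}
C\sigma^3+2/\ell!\,.
\label{block}
\end{equation}

Use units with $T=1$, and put $h=2\pi/n$, so that $h\leq\sigma=\Omega h$. A state consists of a ring position $\phi$ and a counter $r$. The position advances by $h$, modulo $2\pi$, at rate $\Omega/h$. Independently, the counter advances by one at unit rate. The counter tells the readout how much diffusion to undo. For the moment it is unbounded. Define
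\begin{align}
(Gf)(\theta)&=\Omega\Big[f'(\theta)-\frac{f(\theta+h)-f(\theta)}{h}\Big]\nonumber\\
&=-\sigma\int_0^1(1-x)f''(\theta+xh)\,dx,
\label{G}
\end{align}
and let $m_r=(1+G)^r\psi$.

We first compute the mean of $m_r(\phi-\varphi_1)$. Each harmonic $e^{ik\theta}$ is an eigenfunction of $G$, with eigenvalue $\gamma_k=\Omega[ik-(e^{ikh}-1)/h]$. For a given initial state, the Poisson generating function yields
\begin{align*}
\mathbb E\,e^{ik\phi_t}&=e^{ik(\phi_0+\Omega t)}e^{-\gamma_kt},\\
\mathbb E\,(1+\gamma_k)^{r_t}&=(1+\gamma_k)^{r_0}e^{\gamma_kt}.
\end{align*}
The damping cancels in the product, so
\begin{equation}
\mathbb E\,m_{r_t}(\phi_t-\varphi_1)=m_{r_0}(\phi_0+\Omega t-\varphi_1).
\label{exact}
\end{equation}

To prepare $\varphi_0$, write $\varphi_0=\phi_*+xh$, where $\phi_*$ is a site and $|x|\leq1/2$. Choose $\phi_0=\phi_*-h,\ \phi_*,\ \phi_*+h$ with the quadratic spline weights
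\[
\tfrac12(\tfrac12-x)^2,\qquad\tfrac34-x^2,\qquad\tfrac12(\tfrac12+x)^2.
\]
Then $\phi_0$ has mean $\varphi_0$ and variance $h^2/4$. Independently, set $r_0=1$ with probability $h^2/(4\sigma)$, and $r_0=0$ otherwise. By Eq.~(\ref{G}), the average of $m_{r_0}$ over $r_0$ is $\psi-h^2\psi''/8+O(h^3)$. Averaging over $\phi_0$ adds $h^2\psi''/8+O(h^3)$. The average of Eq.~(\ref{exact}) is therefore $\psi(\Omega t+\varphi_0-\varphi_1)+O(\sigma^3)$.

The function $m_r$ is not yet a valid readout, since it may leave $[-1,1]$ when $r\geq1$. We bound the excess. Put $y=r\sigma$, so that $h\leq\sqrt y$. By Eq.~(\ref{G}), the $k$th term in the binomial expansion of $m_r$ obeys
\[
\binom rk|G^k\psi(\theta)|\leq\frac{(y/2)^k}{k!}\max_{[\theta,\theta+kh]}|\psi^{(2k)}|.
\]
By Eq.~(\ref{flat}), the terms $k=1,2$ sum to at most
\[
C\big[y(d+\sqrt y)^4+y^2(d+2\sqrt y)^2\big]\leq C(yd^4+y^3).
\]
The terms $k\geq3$ sum to at most $2\sum_{k\geq3}(41y)^k/k!\leq Cy^3e^r$, because $41y\leq r$. The term $k=0$ is at most $1-\xi d^6$. The maximum of $Cyd^4-\xi d^6$ over $d\geq0$ is a constant times $y^3$. Hence, for all $r\geq0$ and all $\theta$,
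\[
|m_r(\theta)|\leq1+C\sigma^3r^3e^r.
\]

Let $\bar m_r$ be $m_r$ clipped to $[-1,1]$, and let the outcome be $\pm1$ with probability $[1\pm\bar m_r(\phi-\varphi_1)]/2$. Clipping changes the mean by at most $C\sigma^3\,\mathbb E(r_t^3e^{r_t})$. This is $O(\sigma^3)$, since $r_t$ is at most one plus a Poisson variable of unit mean. Finally, stop the counter when it reaches $\ell$. This matters only if the free counter would jump at least $\ell$ times, which has probability at most $1/\ell!$. The mean changes by at most $2/\ell!$, and Eq.~(\ref{block}) follows.

\textbf{Upper bound on the number of states.}
Fix an integer $j_*\geq0$. For each $0\leq j\leq j_*$, put $k=j_*-j$ and take one copy of the preceding model with
\begin{gather*}
\Omega_j=3^j\omega,\qquad\ell_j=2k+1,\\
n_j=\big\lceil82\pi\,\omega T\,3^{j_*}(5/6)^k\big\rceil,
\end{gather*}
and with phases $3^j\varphi_0$ and $3^j\varphi_1$. Then $\sigma_j\leq(2/5)^k/41$, as required. The full state space is the disjoint union of these copies and one idle state with unbiased output. The preparation selects copy $j$ with probability $w_j$. It selects the idle state with the remaining probability, which is at most $9^{-j_*}/8$.

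By Eqs.~(\ref{decomp}) and (\ref{block}), the mean outcome differs from $\cos(\omega t+\varphi_0-\varphi_1)$ by at most
\[
9^{-j_*}\Big\{\frac18+\sum_{k\geq0}\Big[C\Big(\frac{72}{125}\Big)^k+\frac{2\cdot9^k}{(2k+1)!}\Big]\Big\}\equiv C_1\,9^{-j_*},
\]
where $C_1$ is finite. The number of states is
\begin{align*}
1+\sum_jn_j(\ell_j+1)&\leq C\,\omega T\,3^{j_*}\sum_{k\geq0}(k+1)(5/6)^k\\
&=O(\omega T\,3^{j_*}).
\end{align*}
The smallest $j_*$ with $C_19^{-j_*}\leq\epsilon$ has $3^{j_*}\leq3\sqrt{C_1/\epsilon}$. Replacing $L$ by $L-\Gamma$ and multiplying both click probabilities by $\eta_0$ supplies the efficiency. This completes the proof of Eq.~(\ref{cost}).

\textbf{Relation to the steepest-increase theorem.}
O'Cinneide and Yao \cite{yao} showed the following: if $f$ is the density of the absorption time of a Markov chain with $N$ transient states, then $f(t)/t^{N-1}$ is nonincreasing. None of the proofs above uses this theorem, but it gives a second family of LGtI.

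Delete the irrelevant states as before. For $\mu>0$, let $H$ be the diagonal matrix formed from the positive vector $(\mu-L)^{-1}g$. Then $H^{-1}(L-\mu)H$ generates a chain with absorption rates $H^{-1}g$. Started from a distribution proportional to $pH$, its absorption time has density proportional to $e^{-\mu t}Q(t)$. Letting $\mu\to0$ gives
\[
Q(t_2)\leq(t_2/t_1)^{N-1}Q(t_1),\qquad0<t_1<t_2.
\]
For $N=2$, $t_2=2t_1$ and $Q=(1-K)/2$, this is Eq.~(\ref{old}).

Applied to Eq.~(\ref{three}), it yields $13\leq e^{\Gamma\tau}(1+\tau/t_0)^{N-1}$. For weak loss this is another proof of the lower bound in Eq.~(\ref{cost}), with a better constant. It becomes empty for $\Gamma\tau\geq\ln13$, whereas Eq.~(\ref{main}) is unaffected by $\Gamma$. At low visibility it certifies of order $\omega tV$ states, compared with $\omega t\sqrt V$ in Eq.~(\ref{periods}).

\end{document}
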